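\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newcommand{\dd}{\mathrm d}
\newcommand{\m}{\mathsf m}
\newcommand{\BH}{\mathsf m_{\rm BH}}
\newcommand{\HT}{\mathsf m_{\rm HT}}

\title[Sobolev embeddings on Finsler manifolds]{Sobolev embeddings on Finsler manifolds without $S$-curvature or uniformity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Sobolev embeddings hold on every complete non-compact Finsler manifold with finite reversibility, Ricci curvature bounded from below and positive injectivity radius. The Ricci curvature is the unweighted one, and nothing is assumed on the $S$-curvature, the distortion or the uniformity constant. For functions invariant under a compact connected group of isometries, the embeddings are compact if and only if the group is coercive. In dimensions two and three, and on Randers spaces of any dimension, the curvature and reversibility assumptions can both be removed if the Holmes--Thompson volume is used. In particular, all three-dimensional Finsler--Hadamard manifolds satisfy a Euclidean-type Sobolev inequality with a universal constant. An application to a quasilinear scalar field equation is given.
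\end{abstract}

\keywords{Sobolev embeddings; compactness; Finsler manifolds; Holmes--Thompson volume; isometries}
\subjclass[2020]{53C60, 46E35, 53C65, 58J05}
\maketitle

\section{Introduction and main results}

The variational study of an elliptic equation on a non-compact space requires a Sobolev embedding and some substitute for the Rellich--Kondrachov theorem. On Riemannian manifolds both are well understood. The embeddings hold on Hadamard manifolds and on manifolds with bounded geometry, see Croke \cite{Croke} and Hebey \cite{Hebey}. They become compact when the functions are invariant under a group of isometries with large orbits; see Berestycki and Lions \cite{BL} for radial functions on $\mathbb R^d$, and Skrzypczak and Tintarev \cite{ST} and Farkas, Krist\'aly and Mester \cite{FKM} for manifolds.

Much less is known on Finsler manifolds. The embeddings are proved in \cite{FKM} for Randers metrics with finite reversibility, the geometric assumptions being imposed on the underlying Riemannian metric. The same paper shows that they fail on the Funk ball with its Busemann--Hausdorff measure, although this space has constant negative flag curvature. Further failures were found by Krist\'aly and Rudas \cite{KR}, Krist\'aly, Li and Zhao \cite{KLZ}, and Li and Zhao \cite{LZ}.

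The difficulty is that Finsler curvature controls Jacobi fields, but not the density of the measure along a geodesic. For general Finsler metrics, the positive results known to us therefore carry an additional hypothesis. One may control the $S$-curvature, directly or through the weighted Ricci curvature, as in Shen \cite{Shen}, Ohta \cite{Ohta} and Krist\'aly \cite{Kristaly}. Alternatively, one may bound the uniformity constant, which measures the uniform convexity of the tangent norms, as in the Croke-type inequalities of Zhao and Shen \cite{ZS} and Yuan and Zhao \cite{YZ}. The purpose of this paper is to prove Sobolev embeddings with neither hypothesis.

Throughout, $(M,F)$ is a connected, non-compact, forward complete Finsler manifold of dimension $d\ge2$, with distance $d_F$, co-metric $F^*$ and reversibility constant $r_F=\sup_{v\neq0}F(-v)/F(v)\in[1,\infty]$. Balls and diameters refer to the symmetric distance
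\[
\delta(x,y)=d_F(x,y)+d_F(y,x),\qquad B(x,r)=\{y\in M:\delta(x,y)<r\}.
\]
The Busemann--Hausdorff and Holmes--Thompson measures are denoted by $\BH$ and $\HT$. If $\m$ is one of them, $W^{1,p}_F(M)$ consists of all $u\in W^{1,p}_{\rm loc}(M)$ with
\[
\|u\|_{W^{1,p}_F(M)}^p=\int_M\big(F^*(Du)^p+|u|^p\big)\,\dd\m<\infty .
\]
When $r_F=\infty$ this is a convex cone, not necessarily a vector space. Its embedding into $L^q(M)$ is called continuous if $\|u\|_{L^q}\le C\|u\|_{W^{1,p}_F}$, and compact if bounded sequences have subsequences converging in $L^q$. Following \cite{FKM}, a pair $(p,q)$ is \emph{$d$-admissible} in the three cases
\begin{itemize}
\item[(\textbf{S})] $1<p<d$ and $p<q<p^*=\frac{pd}{d-p}$;
\item[(\textbf{MT})] $p=d<q<\infty$;
\item[(\textbf{M})] $d<p<\infty$ and $q=\infty$.
\end{itemize}
We say that $(M,F)$ has \emph{bounded geometry} if, for some $\kappa\geq0$ and $0<i_0<\infty$, its Ricci curvature satisfies $\mathbf{Ric}\ge-(d-1)\kappa^2$ on unit vectors and its injectivity radius is at least $i_0$. No measure enters this definition.

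\begin{theorem}\label{T1}
Let $(M,F)$ have bounded geometry and $r_F<\infty$. Let $\m\in\{\BH,\HT\}$ and $r_0=\min\{i_0,1/\kappa\}$. There is a constant $C$, depending only on $d$ and $r_F$, such that
\begin{equation}\label{sobolev}
\|u\|_{L^{\frac d{d-1}}(M)}\le C\int_M\Big(F^*(Du)+\frac{|u|}{r_0}\Big)\dd\m\qquad\text{for all }u\in C_0^\infty(M).
\end{equation}
The embedding $W^{1,p}_F(M)\hookrightarrow L^q(M)$ is continuous for every $d$-admissible pair, and also for $1\le p<d$, $q=p^*$. Moreover, for every ball $B=B(x_0,r)$ with $r\le r_0/2$ and every $u\in C^\infty(M)$ with mean value $u_B$ on $B$,
\begin{equation}\label{PI}
C^{-1}r^d\le\m(B)\le Cr^d,\qquad \int_B|u-u_B|\,\dd\m\le Cr\int_{B(x_0,7r)}F^*(Du)\,\dd\m .
\end{equation}
\end{theorem}

The Riemannian proofs are not available here, since there is no Bishop--Gromov monotonicity or Laplacian comparison for $\m$. Instead we measure pairs of points. The uncontrolled density then appears at both ends of a geodesic, and Liouville's theorem removes it. This gives the upper volume bound. The rest is topological and follows the principle of Semmes \cite{Semmes} that volume bounds and quantitative contractibility imply Poincar\'e inequalities; see also Kinneberg \cite{Kinneberg} and Basso, Marti and Wenger \cite{BMW}. We derive the version needed here from the width inequality of Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}.

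Let now $G$ be a compact connected subgroup of $\mathrm{Isom}_F(M)$, let $\mathcal O_G^x$ be the orbit of $x$, and let $W^{1,p}_{F,G}(M)$ be the set of $G$-invariant elements of $W^{1,p}_F(M)$. As in \cite{ST}, $G$ is \emph{coercive} if $\{x:\operatorname{diam}\mathcal O_G^x\le t\}$ is bounded for every $t>0$. Fix $\rho>0$ and $x_0\in M$, and let $m(y,\rho)$ be the largest number of disjoint balls of radius $\rho$ centered on $\mathcal O_G^y$. The \emph{expansion condition} of \cite{FKM} reads
\begin{description}
\item[$(\mathbf{EC})_G$] $m(y,\rho)\to\infty$ as $\delta(x_0,y)\to\infty$.
\end{description}

\begin{theorem}\label{T2}
Let $(M,F)$ and $\m$ be as in Theorem \ref{T1}, and let $G$ be a compact connected subgroup of $\mathrm{Isom}_F(M)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is coercive;
\item[(ii)] $(\mathbf{EC})_G$ holds;
\item[(iii)] $W^{1,p}_{F,G}(M)\hookrightarrow L^q(M)$ is compact for all $d$-admissible pairs $(p,q)$;
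\item[(iv)] $W^{1,p}_{F,G}(M)\hookrightarrow L^q(M)$ is compact for one $d$-admissible pair $(p,q)$.
\end{enumerate}
\end{theorem}

Thus the Riemannian characterization \cite[Theorem 1.2]{FKM} holds for all Finsler metrics with finite reversibility. Related criteria on metric measure spaces, where suitable volume bounds are part of the hypotheses, are due to G\'orka \cite{Gorka} and Dymek \cite{Dymek}.

For $\m=\BH$ the Funk ball shows that $r_F<\infty$ cannot be dropped. The next theorem shows that the Holmes--Thompson volume behaves differently. It has no assumption on curvature or reversibility.

\begin{theorem}\label{T3}
Let $(M,F)$ have injectivity radius at least $i_0>0$, and let $\m=\HT$. Assume that $d\le3$, or that $F$ is a Randers metric. Then \eqref{sobolev} holds with $r_0=i_0$ and with a constant $C$ depending only on $d$. The embeddings listed in Theorem \ref{T1} are continuous, and the implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)} of Theorem \ref{T2} hold.
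\end{theorem}

A \emph{Finsler--Hadamard manifold} (simply connected and forward complete, with non-positive flag curvature) has infinite injectivity radius. Letting $i_0\to\infty$, we obtain a universal constant $C$ such that every three-dimensional Finsler--Hadamard manifold satisfies
\[
\|u\|_{L^{3/2}(M,\HT)}\le C\int_MF^*(Du)\,\dd\HT,\qquad u\in C_0^\infty(M).
\]

The main case of Theorem \ref{T3} is $d=3$. The case $d=2$ is elementary; for sharp area bounds on Finsler discs see Ivanov \cite{Ivanov} and Cossarini and Sabourau \cite{CS}. For Randers metrics Croke's argument \cite{Croke} applies. That argument degenerates when the unit balls approach polytopes. In dimension three we replace it by a Finsler version of the formula of Pohl \cite{Pohl} and Banchoff and Pohl \cite{BP} for the squared linking number of a space curve with straight lines. We do not know whether Theorem \ref{T3} holds for all Finsler metrics when $d\ge4$, and no constant in this paper is claimed to be sharp.

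As an application, let $\boldsymbol\Delta_{F,p}$ be the Finsler $p$-Laplacian associated with $\m$, and consider
\begin{equation}\label{problem}
-\boldsymbol\Delta_{F,p}u+u^{p-1}=u^{q-1},\qquad u\ge0,\quad u\in W^{1,p}_F(M).\tag{$\mathcal P$}
\end{equation}

\begin{theorem}\label{T4}
Let $(M,F)$ and $\m$ be as in Theorem \ref{T1} or Theorem \ref{T3}, and let $G$ be a coercive compact connected subgroup of $\mathrm{Isom}_F(M)$. Let $1<p<q<\infty$, with $q<p^*$ if $p<d$. Then \eqref{problem} has a non-zero $G$-invariant weak solution.
\end{theorem}

Section \ref{S2} collects the tools. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} contains the proof of Theorem \ref{T3}, a discussion of the Funk and Berwald metrics, and the proof of Theorem \ref{T4}.

\section{Preliminaries}\label{S2}

We refer to Bao, Chern and Shen \cite{BCS} for Finsler geometry. The metric $F$ is smooth away from the zero section, and its fundamental tensor $h_v=\frac12[F^2]_{v^iv^j}$ is positive definite. Put $U_x=\{v\in T_xM:F(v)\le1\}$ and $K_x=\{\xi\in T_x^*M:F^*(\xi)\le1\}$. In local coordinates
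\[
\dd\BH=\frac{\omega_d}{|U_x|}\,\dd x,\qquad \dd\HT=\frac{|K_x|}{\omega_d}\,\dd x,
\]
where $\omega_d$ is the volume of the Euclidean unit ball.

By the Hopf--Rinow theorem, any two points are joined by a minimizing geodesic, and the closed balls $\overline B(x,r)=\{\delta(x,\cdot)\le r\}$ are compact. If the injectivity radius is at least $i_0$, each geodesic of length less than $i_0$ is the unique minimizer between its endpoints and depends continuously on them. If $z$ lies on a minimizing geodesic from $a$ to $b$, then for every $x$
\begin{equation}\label{convex}
\delta(x,z)\le d_F(x,a)+d_F(a,b)+d_F(b,x)\le\delta(x,a)+\delta(x,b).
\end{equation}
Taking $a=x$, we see that balls are star-shaped about their centers.

John's theorem and a partition of unity give a smooth Riemannian metric $g$ with
\[
F(v)+F(-v)\le|v|_g\le2\sqrt d\,\big(F(v)+F(-v)\big).
\]
If a compact group of isometries of $F$ is given, we make $g$ invariant by averaging. We have no information on the curvature of $g$. Clearly
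\begin{equation}\label{compare}
\delta\le d_g,\qquad |\xi|_g\le F^*(\xi)\le2\sqrt d\,(1+r_F)|\xi|_g ,
\end{equation}
and in particular $g$ is complete. We write $V$, $A$ and $P$ for the volume, the $(d-1)$-dimensional area and the perimeter of $g$.

The function $F(v)+F(-v)$ is the support function of $K_x-K_x$, and $|K_x|\le|K_x-K_x|\le4^d|K_x|$ by the Rogers--Shephard inequality, see \cite{Schneider}. Hence
\begin{equation}\label{volumes}
C(d)^{-1}V\le\HT\le V,\qquad C(d,r_F)^{-1}V\le\BH\le V,
\end{equation}
where the lower bound for $\BH$ requires $r_F<\infty$.

Let $SM=\{F=1\}$, let $\pi:SM\to M$ be the projection, and put $SE=\pi^{-1}(E)$. The Hilbert form $\alpha=F_{v^i}\dd x^i$ is a contact form on $SM$. At each $v$ it is the pull-back of a covector in $\partial K_{\pi v}$. Its Reeb flow is the geodesic flow $\varphi_t$, $t\ge0$, which preserves $\alpha$ and the Liouville measure $\nu=|\alpha\wedge(\dd\alpha)^{d-1}|/(d-1)!$. In the polar coordinates $(v,t)\mapsto tv$, the measure $t^{d-1}\dd\nu\,\dd t$ equals $\det h\,\dd x\,\dd v$. Therefore $\nu(SE)=d\omega_d\HT(E)$.

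Along the geodesic $\pi\varphi_tv$, in a parallel frame which is orthonormal for $h_{\varphi_tv}$, the normal Jacobi equation is $Y''+\mathcal RY=0$. Here $\mathcal R$ is symmetric with trace $\mathbf{Ric}$. Let $J(v,t)=|\det Y(t)|$, where $Y(0)=0$ and $Y'(0)=I$. The Jacobian of the exponential map at $tv$, with respect to $h_v$ and $h_{\varphi_tv}$, is $t^{1-d}J(v,t)$. For a smooth measure $\m=b(x)\dd x$, put $\sigma(v)=b(\pi v)/\sqrt{\det h_v}$. It follows that the pull-back of $\m\otimes\m$ under $(v,t)\mapsto(\pi v,\pi\varphi_tv)$ is
\begin{equation}\label{pairs}
\sigma(v)\,\sigma(\varphi_tv)\,J(v,t)\,\dd\nu(v)\,\dd t ;
\end{equation}
compare \cite{ZS}.

In Theorems \ref{T1} and \ref{T3} we shall prove the isoperimetric inequality
\begin{equation}\label{I}
V(\Omega)^{\frac{d-1}d}\le C_1\big(P(\Omega)+V(\Omega)/r_0\big)\tag{$\mathbf I$}
\end{equation}
for bounded open sets with smooth boundary. By approximation it then holds for all bounded sets of finite perimeter. We recall how the embeddings follow.

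\begin{lemma}\label{embed}
If \eqref{I} holds, then $\|u\|_{L^{d/(d-1)}(V)}\le C_1\int_M(|Du|_g+|u|/r_0)\,\dd V$ for $u\in C^\infty_0(M)$. Moreover, the Riemannian space $W^{1,p}_g(M)$ embeds continuously into $L^q(V)$ for all pairs $(p,q)$ listed in Theorem \ref{T1}.
\end{lemma}

\begin{proof}
The first claim follows from the co-area formula and Minkowski's inequality. Since $g$ is complete, $C_0^\infty(M)$ is dense in $W^{1,p}_g(M)$. Let $p>1$ and $u\in C_0^\infty(M)$ with $\|u\|_{W^{1,p}_g}=1$, and let primes denote conjugate exponents. The first claim for $|u|^s$, $s>1$, and H\"older's inequality give
\[
\|u\|_{sd'}^s\le Cs\,\|u\|_{(s-1)p'}^{s-1}.
\]
For $p<d$, the choice $s=p^*/d'$ bounds $\|u\|_{p^*}$. For $p\ge d$, put $q_0=p$, $s_k=1+q_k/p'$ and $q_{k+1}=d's_k$. Then $q_k\to\infty$ and $\|u\|_{q_{k+1}}\le(Cs_k)^{1/s_k}\max\{1,\|u\|_{q_k}\}$. If $p>d$, the $s_k$ grow geometrically, so the product of the constants converges and $\|u\|_\infty$ is bounded. Interpolation gives the remaining exponents.
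\end{proof}

The second lemma is a covering argument in the style of Gromov \cite{Gromov}. It needs no doubling property.

\begin{lemma}\label{cover}
Let $R>0$ and $0<\lambda<\omega_d$. Assume that for all $r<R$ and all sets $E$ of finite perimeter contained in a ball of radius $2r$,
\begin{equation}\label{hyp}
\lambda r^d\le V(E)\le2^d\lambda r^d\quad\Longrightarrow\quad P(E)\ge2^{d+1}\lambda r^{d-1}.
\end{equation}
If $\Omega$ is a bounded set of finite perimeter and $\eta:=\sup_xV(\Omega\cap B(x,10R))<\lambda R^d$, then
\[
V(\Omega)\le5^d(\eta/\lambda)^{1/d}P(\Omega).
\]
\end{lemma}

\begin{proof}
Let $x$ be a point of density one of $\Omega$, and put $f(s)=V(\Omega\cap B(x,s))$. By \eqref{compare}, $f(s)\ge\lambda s^d$ for small $s$. Let $r=r_x$ be the supremum of all $s<10R$ with this property. Then $r\le(\eta/\lambda)^{1/d}<R$, $f(r)\ge\lambda r^d$, and $f(s)<\lambda s^d$ for $r<s\le10r$.

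The function $\delta(x,\cdot)$ is $1$-Lipschitz for $g$. Slicing by it, we find $s\in(r,2r)$ with
\[
P(\Omega\cap B(x,s))\le P(\Omega;B(x,2r))+f(2r)/r\le P(\Omega;B(x,2r))+2^d\lambda r^{d-1}.
\]
By \eqref{hyp}, $P(\Omega;B(x,2r))\ge2^d\lambda r^{d-1}$. Vitali's lemma gives disjoint balls $B(x_i,2r_i)$, with $r_i=r_{x_i}$, such that the balls $B(x_i,10r_i)$ cover almost all of $\Omega$. Hence $V(\Omega)\le10^d\lambda\sum_ir_i^d\le5^d(\sup_ir_i)P(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

The curvature assumption is used only in the following lemma. Put $\mathbf s_\kappa(t)=\sinh(\kappa t)/\kappa$ and $\mathbf s_0(t)=t$.

\begin{lemma}\label{upper}
If $\mathbf{Ric}\ge-(d-1)\kappa^2$, every Borel set $E$ of diameter at most $r$ satisfies
\[
\BH(E)\le d\omega_d\int_0^r\mathbf s_\kappa(t)^{d-1}\dd t .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ correspond to $\BH=b\,\dd x$, and put $f=\sigma\mathbf 1_{SE}$. Since $\sigma^2\det h=b^2$ and $b|U_x|=\omega_d$,
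\[
\int_{SM}f^2\,\dd\nu=d\int_Eb(x)^2|U_x|\,\dd x=d\omega_d\BH(E).
\]
Any two points of $E$ are joined by a minimizing geodesic of length $t\le r$. Along it, Bishop's inequality for the Jacobi equation gives $J(v,t)\le\mathbf s_\kappa(t)^{d-1}$. By \eqref{pairs} and the area formula,
\[
\BH(E)^2\le\int_0^r\mathbf s_\kappa(t)^{d-1}\int_{SM}f\cdot(f\circ\varphi_t)\,\dd\nu\,\dd t .
\]
The map $\varphi_t$ is injective and preserves $\nu$. By the Cauchy--Schwarz inequality, the inner integral is at most $d\omega_d\BH(E)$. Since $\BH(E)<\infty$, the claim follows.
\end{proof}

The next lemma uses only the injectivity radius. It rests on the following result of \cite{LLNR}: a compact metric space $X$ has Urysohn $(k-1)$-width at most $C(k)\mathcal H^k(X)^{1/k}$. That is, for every $s>C(k)\mathcal H^k(X)^{1/k}$ there is a continuous map from $X$ to a $(k-1)$-dimensional simplicial complex whose fibers have diameter less than $s$. Pulling back the open stars of a fine subdivision, we get a finite open cover of $X$, of multiplicity at most $k$, by sets of diameter less than $s$.

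\begin{lemma}\label{separate}
Let the injectivity radius be at least $i_0$, and let $\Omega\subset M$ be open with smooth boundary $\Sigma$. If $x\in\Omega$, $y\notin\overline\Omega$ and $r=\delta(x,y)<i_0$, then
\begin{equation}\label{riesz}
\int_{\Sigma\cap B(x,3r)}\big(\delta(x,z)^{1-d}+\delta(y,z)^{1-d}\big)\,\dd A(z)\ge c(d)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the minimizing geodesic arc from $x$ to $y$. By \eqref{convex}, $\Gamma\subset\overline B(x,r)$. Choose a compact $(d-1)$-dimensional submanifold $X\subset\Sigma\cap B(x,3r)$, possibly with boundary, whose interior contains $\Sigma\cap\overline B(x,2r)$. Since $\Sigma$ separates $x$ from $y$, the intersection number of $X$ and $\Gamma$ is $1$ modulo $2$. Hence
\begin{equation}\label{class}
[X]\ne0\quad\text{in }H_{d-1}\big(M\setminus\{x,y\},\,M\setminus\Gamma;\mathbb Z_2\big).
\end{equation}

Put $w(z)=\min\{\delta(x,z),\delta(y,z)\}$, and let $\widehat d$ be the length distance of the metric $w^{-2}g$ on $M\setminus\{x,y\}$. The function $\log w$ is $1$-Lipschitz for $\widehat d$. Thus $\widehat d(z,z')<s$ implies $\delta(z,z')\le se^sw(z)$. Fix $s$ by $se^s=2^{-d-2}$.

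The $(d-1)$-dimensional Hausdorff measure of $(X,\widehat d)$ is at most $\int_Xw^{1-d}\dd A$. Suppose that \eqref{riesz} fails for a sufficiently small $c(d)$. Then $X$ has a finite cover by non-empty open sets $X_j$, of multiplicity at most $d-1$, such that
\[
\delta(z,z')\le2^{-d-2}w(z)\qquad\text{for all }z,z'\in X_j .
\]
The nerve $\mathcal N$ of this cover has dimension at most $d-2$. A subordinate partition of unity defines a map $\Phi:X\to\mathcal N$.

We define $\Psi:\mathcal N\to M$ by induction on the skeleta. Send the vertex $j$ to a point $z_j\in X_j$. In a simplex $\Delta=[j_0,\dots,j_k]$ with $j_0<\dots<j_k$, send the segment from $j_0$ to $a\in[j_1,\dots,j_k]$ to the minimizing geodesic from $z_{j_0}$ to $\Psi(a)$. By \eqref{convex} and induction,
\begin{equation}\label{small}
\Psi(\Delta)\subset\overline B\big(z,2^{k-d-2}w(z)\big)\subset\overline B\big(z,w(z)/16\big)\qquad\text{for all }z\in X_{j_0}\cap\dots\cap X_{j_k}.
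\end{equation}
Since $w<3r$ on $X$, all these geodesics are shorter than $i_0$. So $\Psi$ is well defined and continuous. The geodesics from $z$ to $\Psi(\Phi(z))$ give a homotopy from the inclusion of $X$ to $\Psi\circ\Phi$, during which $z$ stays in $\overline B(z,w(z)/16)$.

This ball contains neither $x$ nor $y$. If $z\in\partial X$, it also misses $\Gamma$, because its points are at distance at least $\frac{15}{16}\delta(x,z)>r$ from $x$. Let $\mathcal N'$ be the subcomplex of simplices whose sets $X_j$ have a common point in $\partial X$. By \eqref{small}, the inclusion $(X,\partial X)\to(M\setminus\{x,y\},M\setminus\Gamma)$ factors, up to a homotopy of pairs, through $(\mathcal N,\mathcal N')$. But $H_{d-1}(\mathcal N,\mathcal N';\mathbb Z_2)=0$, which contradicts \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In this proof $c$ and $C$ depend only on $d$ and $r_F$. By Lemma \ref{upper} and \eqref{volumes}, $V(B(z,s))\le Cs^d$ for $s\le4r_0$. Summation over dyadic annuli gives $\int_{B(z,s)}\delta(z,\cdot)^{1-d}\dd V\le Cs$ for such $s$. Splitting a Borel set $E\subset B(z,4r_0)$ at the distance $V(E)^{1/d}$ from $z$, we obtain
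\begin{equation}\label{kernel}
\int_E\delta(z,\cdot)^{1-d}\,\dd V\le CV(E)^{1/d}.
\end{equation}

Let $u\in C^\infty(M)$ and $\delta(x,y)<i_0$. Apply Lemma \ref{separate} to the regular level sets of $u$ between $u(x)$ and $u(y)$. Sard's theorem and the co-area formula give
\begin{equation}\label{pointwise}
|u(x)-u(y)|\le C\int_{B(x,3\delta(x,y))}\big(\delta(x,z)^{1-d}+\delta(y,z)^{1-d}\big)|Du|_g(z)\,\dd V(z).
\end{equation}

\emph{Proof of \eqref{PI}.} Let $B=B(x_0,r)$ with $r\le r_0/2$. Choose $y$ with $\delta(x_0,y)=r/3$, and a smooth $u$ with $|Du|_g\le2$ and $|u-\delta(x_0,\cdot)|\le r/12$. Then \eqref{pointwise} and \eqref{kernel} give $r/6\le CV(B)^{1/d}$, which is the lower volume bound. For arbitrary $u$, integrate \eqref{pointwise} over $(x,y)\in B\times B$ and use \eqref{kernel}. This gives
\[
\frac1{V(B)}\int_B\int_B|u(x)-u(y)|\,\dd V\dd V\le Cr\int_{B(x_0,7r)}|Du|_g\,\dd V .
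\]
Now \eqref{PI} follows from \eqref{compare} and \eqref{volumes}.

\emph{Proof of \eqref{I}.} Let $\Omega$ be bounded and open with smooth boundary $\Sigma$, and put $r=r_0/2$. Take a maximal $r$-separated set $\{x_j\}$ in $M$. The balls $B_j=B(x_j,r)$ cover $M$. By the two volume bounds, the balls $B(x_j,7r)$ have multiplicity at most $C$.

If $V(\Omega)\ge cr_0^d$, then \eqref{I} is trivial. So we may assume $V(\Omega)\le\frac12V(B_j)$ for all $j$. If $B_j$ meets $\Omega$, average \eqref{riesz} over $x\in B_j\cap\Omega$ and $y\in B_j\setminus\overline\Omega$. By \eqref{kernel},
\[
1\le CA(\Sigma\cap B(x_j,7r))\Big(V(B_j\cap\Omega)^{\frac1d-1}+V(B_j\setminus\Omega)^{\frac1d-1}\Big).
\]
The first term in the bracket is the larger one. Therefore
\[
V(\Omega)^{\frac{d-1}d}\le\sum_jV(B_j\cap\Omega)^{\frac{d-1}d}\le C\sum_jA(\Sigma\cap B(x_j,7r))\le CP(\Omega).
\]
This proves \eqref{I}. Lemma \ref{embed}, \eqref{compare} and \eqref{volumes} give \eqref{sobolev} and the embeddings.
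\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

For later use, we prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii) using only \eqref{I} and the comparability of $\m$ and $V$.

\medskip
$\underline{{\rm(i)}\Rightarrow{\rm(ii)}}$ Let $N\in\mathbb N$. If $y$ is far enough from $x_0$, then $\operatorname{diam}\mathcal O_G^y>4N\rho$. The orbit is connected, so it contains points at the distances $0,2\rho,\dots,2N\rho$ from $y$. The balls of radius $\rho$ around these points are disjoint, and $m(y,\rho)>N$.

\medskip
$\underline{{\rm(ii)}\Rightarrow{\rm(iii)}}$ By \eqref{compare}, it suffices to show that the set of $G$-invariant $u$ with $\|u\|_{W^{1,p}_g}\le1$ is precompact in $L^q(V)$. Put $Z_s=\{z:\delta(x_0,z)>s\}$. In view of the Rellich--Kondrachov theorem, we only need $\|u\|_{L^q(Z_s)}\to0$ as $s\to\infty$, uniformly in $u$. Invariance gives
\begin{equation}\label{local}
\int_{B(y,\rho)}\big(|Du|_g^p+|u|^p\big)\dd V\le\frac1{m(y,\rho)} .
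\end{equation}
In case (\textbf{M}), apply Lemma \ref{embed} to $(1-\delta(y,\cdot)/\rho)_+u$. We get $|u(y)|\le Cm(y,\rho)^{-1/p}$, which tends to zero at infinity.

Consider now (\textbf{S}) and (\textbf{MT}), and put $R=\rho/10$. By \eqref{I}, a set $E$ as in \eqref{hyp} satisfies
\[
P(E)\ge\big(\lambda^{\frac{d-1}d}/C_1-2^d\lambda R/r_0\big)r^{d-1}.
\]
So \eqref{hyp} holds for some small $\lambda$. Fix $t>0$. By \eqref{local} and $(\mathbf{EC})_G$,
\[
\eta_s:=\sup_u\,\sup_{y\in M}V\big(\{|u|>t\}\cap Z_s\cap B(y,\rho)\big)\to0\quad\text{as }s\to\infty .
\]
Let $\zeta:M\to[0,1]$ be $1$-Lipschitz with compact support in $Z_s$, and put $f=\zeta(|u|-t)_+$. For large $s$, Lemma \ref{cover} applies to almost all superlevel sets of $f^p$. The co-area formula and H\"older's inequality give
\[
\int_Mf^p\,\dd V\le C\eta_s^{1/d}\int_M|D(f^p)|_g\,\dd V\le C\eta_s^{1/d}.
\]
We may take $\zeta=1$ on any compact subset of $Z_{s+2}$. Hence $V(\{|u|>2t\}\cap Z_{s+2})\le Ct^{-p}\eta_s^{1/d}$. By Lemma \ref{embed}, the functions $u$ are bounded in $L^{\bar q}(V)$ for some $\bar q\in(q,\infty)$. Thus
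\[
\int_{Z_{s+2}}|u|^q\,\dd V\le(2t)^{q-p}+C\big(t^{-p}\eta_s^{1/d}\big)^{1-q/\bar q}.
\]
Let first $s\to\infty$ and then $t\to0$.

\medskip
$\underline{{\rm(iii)}\Rightarrow{\rm(iv)}}$ This is immediate.

\medskip
$\underline{{\rm(iv)}\Rightarrow{\rm(i)}}$ Suppose that $\delta(x_0,y_k)\to\infty$ and $\operatorname{diam}\mathcal O_G^{y_k}\le t$. The functions $u_k=(1-\delta(\cdot,\mathcal O_G^{y_k}))_+$ are invariant and vanish outside $B(y_k,t+1)$. By \eqref{compare} and Lemma \ref{upper}, they are bounded in $W^{1,p}_F(M)$. They tend to zero pointwise. On the other hand, $u_k\ge1/2$ on $B(y_k,1/2)$, so their $L^q$-norms are bounded away from zero by \eqref{PI}. Hence no subsequence converges in $L^q(M)$. \hfill$\square$

\section{Embeddings without curvature or reversibility assumptions}\label{S5}

\subsection{Elements from integral geometry}
Until the end of the proof of Theorem \ref{T3}, the injectivity radius is at least $i_0\in(0,\infty)$, and $c,C$ depend only on $d$.

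Fix a ball $B$ of radius $i_0/5$. Call two vectors in $SB$ equivalent if one is the image of the other under $\varphi_t$ for some $0\le t<i_0$. In that case $t$ is the Finsler distance between the foot points, so $t<i_0/2$. It follows that this is an equivalence relation. Each class $\gamma$ is an open part of a geodesic, and we call it a \emph{chord}. The set $\mathcal G$ of chords is parametrized locally by transversals to the flow. The invariant form $(\dd\alpha)^{d-1}/(d-1)!$ defines a measure $\dd\gamma$ on $\mathcal G$, and $\dd\nu=\dd\gamma\,\dd t$ on $SB$.

Let $\Omega\Subset B$ be open with smooth boundary $\Sigma$, and let $\ell(\gamma)$ be the total $F$-length of $\gamma\cap\Omega$. By Sard's theorem, almost every chord meets $\Sigma$ transversally, in finitely many points. We have the Santal\'o and Crofton estimates
\begin{equation}\label{SC}
cV(\Omega)\le\int_{\mathcal G}\ell\,\dd\gamma,\qquad\int_{\mathcal G}\#(\gamma\cap Z)\,\dd\gamma\le CA(Z)\quad\text{for Borel }Z\subset\Sigma .
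\end{equation}
Indeed, the first integral is $\nu(S\Omega)=d\omega_d\HT(\Omega)$. The second one is the total flux of $\nu$ through $SZ$. To compute it, take $g$-orthonormal coordinates at $z\in Z$ and identify $S_zM$ with $\partial K_z$. Let $\mathbf n$ be the outer unit normal of $K_z$ at $\xi$. The corresponding velocity is $\mathbf n/\langle\xi,\mathbf n\rangle$, and $\dd\nu=\langle\xi,\mathbf n\rangle\,\dd\mathcal H^{d-1}(\xi)\,\dd V$. If $e$ is the unit normal of $\Sigma$, the flux per unit area is therefore $\int_{\partial K_z}|\langle e,\mathbf n\rangle|\,\dd\mathcal H^{d-1}$. This is twice the area of a projection of $K_z$. It is at most $2\omega_{d-1}$, because $K_z$ lies in the unit ball.

The following estimate of Banchoff--Pohl type is the key to the three-dimensional case.

\begin{lemma}\label{pohl}
Let $d=3$. Every smooth $1$-form $\theta$ with compact support in $B$ satisfies
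\[
\int_{\mathcal G}\Big(\int_\gamma\theta\Big)^2\dd\gamma\le\Big(\int_M|\dd\theta|_g\,\dd V\Big)^2 .
\]
\end{lemma}

\begin{proof}
On the six-dimensional manifold $Q=SM\times[0,i_0)$, consider the maps $x(v,t)=\pi v$ and $y(v,t)=\pi\varphi_tv$. Put $\theta_0=x^*\theta$ and $\theta_1=y^*\theta$. Let $\alpha_0$ and $\alpha_1$ be the pull-backs of $\alpha$ under $(v,t)\mapsto v$ and $(v,t)\mapsto\varphi_tv$. Then
\[
\alpha_1=\alpha_0+\dd t,\qquad\omega:=\dd\alpha_0=\dd\alpha_1 .
\]
The kernel of $\omega$ is spanned by $\partial_t$ and the generator of the geodesic flow. On this kernel, $\theta_0=\theta(v)\alpha_0$ and $\theta_1=\theta(\varphi_tv)\alpha_1$. Hence
\[
\theta_0\wedge\theta_1\wedge\omega^2=\theta(v)\theta(\varphi_tv)\,\alpha_0\wedge\dd t\wedge\omega^2 .
\]
Orienting $Q$ by $\alpha_0\wedge\dd t\wedge\omega^2$, we obtain
\begin{equation}\label{square}
\int_{\mathcal G}\Big(\int_\gamma\theta\Big)^2\dd\gamma=2\int_{SM}\int_0^{i_0}\theta(v)\theta(\varphi_tv)\,\dd t\,\dd\nu=\int_Q\theta_0\wedge\theta_1\wedge\omega^2 .
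\end{equation}

In local coordinates $\alpha_0=\xi_i\,\dd x^i$ and $\omega=\dd\xi_i\wedge\dd x^i$. So every term of $\dd\theta_0\wedge\alpha_0\wedge\omega$ contains four of the three differentials $\dd x^i$, and this form vanishes. Using $\omega=\dd\alpha_1$ and the differentials $\dd y^i$, we get in the same way $\dd\theta_1\wedge\alpha_1\wedge\omega=0$. Consequently the $5$-form
\[
\Xi=\theta_0\wedge\theta_1\wedge\alpha_1\wedge\omega-\dd\theta_0\wedge\theta_1\wedge\alpha_1\wedge\alpha_0
\]
satisfies
\[
\dd\Xi=\theta_0\wedge\theta_1\wedge\omega^2-\dd\theta_0\wedge\dd\theta_1\wedge\alpha_1\wedge\alpha_0 .
\]
On the support of $\Xi$ we have $x,y\in\operatorname{supp}\theta$ and $t=d_F(x,y)<i_0/2$, so this support is compact. The restriction of $\Xi$ to $\partial Q=\{t=0\}$ is zero, since $\theta_0=\theta_1$ and $\alpha_0=\alpha_1$ there. By Stokes' theorem, \eqref{square} equals
\[
\int_Q\dd\theta_0\wedge\dd\theta_1\wedge\alpha_1\wedge\alpha_0 .
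\]
The map $(x,y)$ is a diffeomorphism from the interior of $Q$ onto an open subset of $M\times M$. At each point, $\alpha_0$ and $\alpha_1$ correspond to covectors in $K_x$ and $K_y$, whose $g$-norms are at most $1$. The last integrand is therefore bounded by $|\dd\theta|_g(x)\,|\dd\theta|_g(y)\,\dd V(x)\,\dd V(y)$.
\end{proof}

\subsection{The isoperimetric inequality}
We first treat sets of small diameter.

\begin{lemma}\label{smallsets}
Let $\Omega\Subset B$ be a non-empty open set with smooth boundary $\Sigma$ and diameter $L$. Put $P=P(\Omega)$.
\begin{itemize}
\item[(a)] If $d=2$ or $F$ is a Randers metric, then $V(\Omega)\le CP^{\frac d{d-1}}$.
\item[(b)] If $d=3$, then $V(\Omega)\le CL^{1/2}P^{5/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $d=2$. In exponential coordinates $B$ is a star-shaped plane domain. So each component $\Sigma_j$ of $\Sigma$ bounds a disc $\Delta_j\Subset B$, and these discs cover $\Omega$. The length of a chord inside $\Delta_j$ is at most $\operatorname{diam}\Sigma_j\le A(\Sigma_j)$. By \eqref{SC}, $V(\Delta_j)\le CA(\Sigma_j)^2$, and we sum over $j$.

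Let now $F(v)=|v|_a+\beta(v)$ be a Randers metric. Then $\HT$ is the volume of the Riemannian metric $a$, and $\det h_v=(F(v)/|v|_a)^{d+1}\det a$, see \cite[Chapter 11]{BCS}. Since $F(v)\le2|v|_a$, the function $\sigma$ of $\HT$ satisfies $\sigma\ge2^{-(d+1)/2}$. For a Jacobi equation without conjugate points on $[0,l]$, the Berger--Kazdan inequality \cite{BK} states that
\[
\int_0^l\int_0^{l-s}J(\varphi_sv,t)\,\dd t\,\dd s\ge c\,l^{d+1}.
\]
Let $l_j(\gamma)$ be the lengths of the components of $\gamma\cap\Omega$. By \eqref{pairs}, H\"older's inequality and \eqref{SC},
\[
V(\Omega)^2\ge c\int_{\mathcal G}\sum_jl_j^{d+1}\,\dd\gamma\ge c\,\frac{\big(\int_{\mathcal G}\ell\,\dd\gamma\big)^{d+1}}{\big(\int_{\mathcal G}\#(\gamma\cap\Sigma)\,\dd\gamma\big)^d}\ge c\,\frac{V(\Omega)^{d+1}}{P^d}.
\]

(b) Since $\ell\le L$, \eqref{SC} gives $V(\Omega)\le CLP$. This proves the claim if $L\le\sqrt P$. We assume from now on that $\varepsilon:=\sqrt P/L<1$.

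\emph{Step 1: signed crossings.} For $z\in\gamma\cap\Sigma$, put $e_z=1$ if $\gamma$ leaves $\Omega$ at $z$ and $e_z=-1$ if it enters. For $\psi\in C^\infty(M)$, let
\[
w_\psi(\gamma)=\sum_{z\in\gamma\cap\Sigma}e_z\psi(z)=\int_{\gamma\cap\Omega}\dd\psi .
\]
Choose $u_k\in C_0^\infty(\Omega)$ with $0\le u_k\le1$, such that $u_k\to1$ pointwise in $\Omega$ and $|Du_k|_g\dd V$ converges weakly to the area measure of $\Sigma$. Lemma \ref{pohl} for $\theta=u_k\,\dd\psi$ and Fatou's lemma give
\begin{equation}\label{L2}
\|w_\psi\|_{L^2(\mathcal G)}\le\int_\Sigma|D\psi|_g\,\dd A .
\end{equation}

\emph{Step 2: a partition of unity on $\Sigma$.} For $z\in\Sigma$, let $r_z$ be the supremum of all $r$ with $A(\Sigma\cap B(z,r))\ge\varepsilon r^2$. Since $\Sigma$ is a compact surface, $\delta\le d_g$ and $\varepsilon<1$, we have $\inf_zr_z>0$. Also $r_z\le\sqrt{P/\varepsilon}$, and
\begin{equation}\label{good}
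A(\Sigma\cap B(z,r_z))\ge\varepsilon r_z^2,\qquad A(\Sigma\cap B(z,s))<\varepsilon s^2\quad\text{for }s>r_z .
\end{equation}
By Vitali's lemma there are finitely many disjoint balls $B(z_i,r_i)$, with $r_i=r_{z_i}$ and $r_1\ge r_2\ge\dots$, such that the balls $B(z_i,5r_i)$ cover $\Sigma$. By \eqref{good}, $\varepsilon\sum_ir_i^2\le P$.

Put $B_i=B(z_i,6r_i)$. Choose $\chi_i\in C_0^\infty(B_i)$ with $0\le\chi_i\le1$, $\chi_i=1$ on $B(z_i,5r_i)$ and $|D\chi_i|_g\le2/r_i$. The functions
\[
\psi_i=\chi_i\prod_{j<i}(1-\chi_j)
\]
sum to $1$ on $\Sigma$. To bound their gradients, fix $i$ and an integer $k\ge0$. If $B_j$ meets $B_i$ and $2^kr_i\le r_j<2^{k+1}r_i$, then $B(z_j,r_j)\subset B(z_i,20\cdot2^kr_i)$. The balls $B(z_j,r_j)$ are disjoint, so by \eqref{good} there are at most $400$ such indices $j$. Summing over $k$, we get $|D\psi_i|_g\le1600/r_i$.

Write $w_i=w_{\psi_i}$. By \eqref{L2} and \eqref{good}, $\|w_i\|_{L^2}\le C\varepsilon r_i$. By \eqref{SC} and \eqref{good}, $w_i$ vanishes outside a set of measure at most $C\varepsilon r_i^2$. The Cauchy--Schwarz inequality gives
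\begin{equation}\label{L1}
\sum_i\|w_i\|_{L^1(\mathcal G)}\le C\varepsilon^{3/2}\sum_ir_i^2\le C\sqrt\varepsilon\,P .
\end{equation}

\emph{Step 3: the volume.} Let the chord $\gamma$ meet $\Sigma$ transversally. Let $t_z\in[0,L]$ be the time of the crossing $z$, counted from the first crossing. Let $\tau_i$ be the time of the first crossing in $B_i$, or $0$ if there is none. For crossings $z\in B_i$ we have $0\le t_z-\tau_i\le12r_i$, because $\gamma$ is minimizing. Therefore
\begin{align*}
\ell(\gamma)=\sum_ze_zt_z&=\sum_i\sum_ze_z\psi_i(z)(t_z-\tau_i)+\sum_i\tau_iw_i(\gamma)\\
&\le12\sqrt{P/\varepsilon}\;\#(\gamma\cap\Sigma)+L\sum_i|w_i(\gamma)| .
\end{align*}
Integrating over $\mathcal G$ and using \eqref{SC} and \eqref{L1}, we conclude that
\[
V(\Omega)\le C\big(\varepsilon^{-1/2}P^{3/2}+\varepsilon^{1/2}LP\big)=2CL^{1/2}P^{5/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
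Put $R=i_0/20$. Let $r<R$, and let $E\subset B(x,2r)$ have finite perimeter and $V(E)\ge\lambda r^d$. Approximate $E$ in volume and perimeter by smooth open subsets of $B(x,3r)$, and apply Lemma \ref{smallsets} with $B=B(x,i_0/5)$ and $L\le6r$. We obtain
\[
P(E)\ge c\lambda^{\frac{d-1}d}r^{d-1}\ \text{ in case (a)},\qquad P(E)\ge c\lambda^{4/5}r^2\ \text{ in case (b)}.
\]
Both exponents of $\lambda$ are less than $1$. So \eqref{hyp} holds for some $\lambda=\lambda(d)$.

Let $\Omega$ be a bounded set of finite perimeter. If $V(\Omega)<\lambda R^d$, Lemma \ref{cover} with $\eta\le V(\Omega)$ gives $V(\Omega)^{(d-1)/d}\le CP(\Omega)$. Otherwise $V(\Omega)^{(d-1)/d}\le CV(\Omega)/i_0$. Thus \eqref{I} holds with $r_0=i_0$ and $C_1=C_1(d)$.

The bounds $|\xi|_g\le F^*(\xi)$ and $C(d)^{-1}V\le\HT\le V$ do not involve $r_F$. Hence Lemma \ref{embed} gives \eqref{sobolev} and the continuous embeddings. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were deduced from \eqref{I} in Section \ref{S4}.
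\end{proof}

\begin{example}\rm
On the Euclidean unit ball, put $a(x,v)=\sqrt{(1-|x|^2)|v|^2+\langle x,v\rangle^2}$. The metrics of Funk and Berwald are
\[
F_1(x,v)=\frac{a(x,v)+\langle x,v\rangle}{1-|x|^2},\qquad F_2(x,v)=\frac{(a(x,v)+\langle x,v\rangle)^2}{(1-|x|^2)^2\,a(x,v)} .
\]
Both are Finsler--Hadamard metrics with straight geodesics and infinite reversibility. Their flag curvatures are $-1/4$ and $0$, see \cite{LZ}. In both cases $SO(d)$ is coercive, since $d_F(x,-x)\ge d_F(0,-x)\to\infty$ as $|x|\to1$.

With the measure $\BH$, every admissible embedding fails for $F_1$ by \cite[Example 5.1]{FKM}. With the measure $\HT$, Theorem \ref{T3} applies to the Randers metric $F_1$ in all dimensions, and to $F_2$ for $d\le3$. So all admissible embeddings hold, and they are compact on radial functions. The failure on the Funk ball is thus caused by the choice of the measure.
\end{example}

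\subsection{Application: a scalar field equation}
A weak solution of \eqref{problem} is a non-negative $u\in W^{1,p}_F(M)$ such that
\[
\int_M\Big(F^*(Du)^{p-2}D\phi(\boldsymbol\nabla_Fu)+u^{p-1}\phi\Big)\dd\m=\int_Mu^{q-1}\phi\,\dd\m\qquad\text{for all }\phi\in C_0^\infty(M),
\]
where $\boldsymbol\nabla_Fu$ is the Legendre transform of $Du$.

\begin{proof}[Proof of Theorem \ref{T4}]
The embedding $W^{1,p}_{F,G}(M)\hookrightarrow L^q(M)$ is compact by Theorem \ref{T2} or \ref{T3}; for $p>d$ we interpolate between $L^p$ and $L^\infty$. Put
\[
\mu=\inf\big\{\|u\|^p_{W^{1,p}_F(M)}:u\in W^{1,p}_{F,G}(M),\ \|u_+\|_{L^q}=1\big\}\in(0,\infty).
\]
Replacing $u$ by $u_+$ does not increase the norm, so there is a non-negative minimizing sequence. A subsequence converges in $L^q(M)$ and weakly in $W^{1,p}_g(M)$. By convexity of $F^*$, its limit $u\ge0$ is a minimizer.

For $\phi\in C_0^\infty(M)$ and $\tau\in\mathbb R$ we have $u+\tau\phi\in W^{1,p}_F(M)$. Let $T(\phi)$ be the derivative at $\tau=0$ of
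\[
\|u+\tau\phi\|^p_{W^{1,p}_F(M)}-\mu\|(u+\tau\phi)_+\|_{L^q}^p .
\]
Then $T$ is a $G$-invariant distribution, and by minimality it vanishes on invariant test functions. Averaging $\phi$ over $G$ shows that $T=0$. Hence $-\boldsymbol\Delta_{F,p}u+u^{p-1}=\mu u^{q-1}$ weakly, and $\mu^{1/(q-p)}u$ solves \eqref{problem}.
\end{proof}

\end{document}
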